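\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}

\title{Locally planar embeddings and small cuts:\\
a short proof of Carmesin's Whitney type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Carmesin's theorem that the $r$-locally 2-connected
graphs with an $r$-locally planar embedding are those whose $r$-local matroid is co-graphic.
The harder implication reduces to one application of the submodularity of cuts.
\end{abstract}

\section{Introduction}

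How much do the cycles of a graph tell us about the ways to draw it? For the plane, Whitney
\cite{Whitney} gave the answer: the planar graphs are those with a co-graphic cycle matroid.
Carmesin \cite{Carmesin} found a version for arbitrary surfaces, in which only the short cycles
are taken into account.

Fix $r\in\Nbb\cup\{\infty\}$, and call a cycle of a graph $G$ \emph{short} if it has at most $r$
edges. Let $S$ be the vector space over $\Fbb_2$ generated by the short cycles. The minimal
nonempty members of $S$ are the circuits of the \emph{$r$-local matroid} of $G$. An embedding of
$G$ is \emph{$r$-locally planar} if each short cycle is a sum of face boundaries. Finally, $G$ is
\emph{$r$-locally 2-connected} if each of its balls of radius $r/2$ stays connected when its
centre is removed; see Definition~\ref{ball}.

\begin{thm}[Carmesin]\label{main}
For an $r$-locally 2-connected graph $G$, the following are equivalent:
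\begin{enumerate}
\item $G$ has an $r$-locally planar embedding in some surface;
\item the $r$-local matroid of $G$ is co-graphic.
\end{enumerate}
\end{thm}

We give a new proof of this theorem. With no extra work it also yields the version for all graphs
\cite[Corollary 1.2]{Carmesin}. This uses \emph{pseudo-surfaces}, that is, surfaces with
identifications made among finitely many of their points.

\begin{thm}[Carmesin]\label{pseudo}
With `pseudo-surface' in place of `surface', the equivalence in Theorem~\ref{main} holds for every
graph $G$.
\end{thm}

Both proofs assume only textbook facts about cycle spaces, cut spaces and the gluing of polygons.

\vspace{.15cm}

{\bf The original proof.}
Most of the work in \cite{Carmesin} goes into showing that 1 implies 2. The faces whose boundaries
are not in $S$ are called holes there, and they have to be grouped into vertices of an abstract
dual. That this is possible is shown by rerouting along geodesic cycles, counting crossings of
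curves, and an induction that cuts pieces out of the surface \cite[Sections 2 and 4]{Carmesin}.

We need none of these steps. Our observation is that $S$ is generated by \emph{all} the cuts of
size at most $r$ in the geometric dual. After this the surface can be forgotten, because in any
graph these cuts generate the cut space of a quotient.

For the other implication we keep Carmesin's idea of spanning discs into cycles of the abstract
dual. He credits Abrams and Slilaty \cite{AS} as his inspiration; see also Edmonds \cite{Edmonds}.
We glue the discs directly to each other, so there are no singularities to analyse and undo. We
also do without the results on local separators and local blocks that \cite{Carmesin} takes from
\cite{Local}.

\vspace{.15cm}

{\bf Small cuts.}
Uncrossing cuts by submodularity is a standard technique, and we claim no novelty for the statement
of Lemma~\ref{small}. It can also be deduced from the fact that a Gomory--Hu tree \cite{GH} gives a
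minimum basis of the cut space; see \cite{BHMS}. The Boolean ring in our proof of it was studied by
Dicks and Dunwoody \cite{DD}. Hartvigsen and Mardon \cite{HM} related the short cycles of a plane
graph to the Gomory--Hu tree of its dual, and viewing cuts on a surface as even subgraphs of the
dual is common in algorithms \cite{CEFN}. We know of no earlier use of these ideas for
Theorem~\ref{main}.

\section{Small cuts of the dual graph}\label{sec:cuts}

The goal of this section is Lemma~\ref{to_dual}, which turns a locally planar embedding into an
abstract dual.

Graphs are finite. They may be disconnected and may have loops and parallel edges. We regard cycles
as edge sets, and add sets by symmetric difference. For a vertex set $X$ of a graph $H$, the
\emph{cut} $\delta_H(X)$ consists of the edges with exactly one end in $X$. The map $\delta_H$ is
linear, and its image is the \emph{cut space}. The minimal nonempty cuts are the \emph{bonds}. The
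orthogonal complement of the cut space is the \emph{cycle space}. Its members are the edge sets
with even degree at every vertex, or equivalently the edge-disjoint unions of cycles.

Every vector space of edge sets is generated by its minimal nonempty members. Hence the $r$-local
matroid of $G$ is co-graphic if and only if
\begin{equation}\tag{$*$}\label{star}
S\text{ is the cut space of some graph $H$ with edge set }E(G).
\end{equation}
A \emph{quotient} of a graph arises by identifying vertices while keeping all edges.

\begin{lem}\label{small}
In any graph $D$, the cuts of size at most $r$ generate the cut space of a quotient of $D$.
\end{lem}

\begin{proof}
Call a set $X\subseteq V(D)$ \emph{small} if $|\delta_D(X)|\le r$, and let $\Acal$ consist of all
sums of small sets. The cuts of size at most $r$ generate $\delta_D(\Acal)$. If $X$ and $Y$ are
small, then submodularity\footnote{The two sides of the first inequality differ by twice the number
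of edges between $X\setminus Y$ and $Y\setminus X$.} gives
\[
|\delta_D(X\cap Y)|+|\delta_D(X\cup Y)|\ \le\ |\delta_D(X)|+|\delta_D(Y)|\ \le\ 2r.
\]
So $X\cap Y$ or $X\cup Y$ is small. In both cases $X\cap Y\in\Acal$, since
$X\cap Y=X+Y+(X\cup Y)$.

Intersection distributes over addition, so all of $\Acal$ is closed under intersection. It is also
closed under complementation, as $V(D)$ is small. Thus the minimal nonempty members of $\Acal$
partition $V(D)$, and $\Acal$ consists of their unions. Identifying each of them to a single vertex
gives a graph with cut space $\delta_D(\Acal)$.
\end{proof}

Surfaces are compact and connected, and have no boundary. Let $G$ be embedded in a surface or
pseudo-surface.\footnote{As usual, no singular point is an interior point of an edge. Faces need
not be discs. One may also admit pseudo-surfaces made from disconnected 2-manifolds; the arguments
of this section are unaffected.} Each of the two sides of an edge lies in a face. The \emph{dual
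graph} $D$ has the faces as its vertices and has edge set $E(G)$, each edge joining the faces on
its two sides. Over $\Fbb_2$, the boundary of a face $f$ is $\delta_D(\{f\})$. So the sums of face
boundaries are exactly the cuts of $D$.

Every cut $\delta_D(X)$ lies in the cycle space of $G$. Indeed, when we walk around a vertex of $G$
(in each sheet, if it is a singular point), we enter $X$ as often as we leave it.

\begin{lem}\label{to_dual}
If the embedding is $r$-locally planar, then $S$ is the cut space of a quotient of $D$.
\end{lem}

\begin{proof}
By assumption, every short cycle of $G$ is a cut of $D$ of size at most $r$. Conversely, a cut of
$D$ of size at most $r$ is an edge-disjoint union of cycles of $G$, and these must all be short. So
$S$ is the space generated by the cuts of $D$ of size at most $r$. Apply Lemma~\ref{small}.
\end{proof}

\begin{eg}\label{prism}
Let $r=4$, and let $G$ be the pentagonal prism, drawn in the sphere. Then $S$ is generated by the
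five squares. The quotient identifies the two pentagonal faces and nothing else.
\end{eg}

\section{Gluing polygons along an abstract dual}\label{sec:glue}

We now go the other way: in Lemma~\ref{to_embedding} we build an embedding from a graph $H$ as in
\eqref{star}. Throughout this section $H$ is fixed, $r\ge 2$, and $G$ is nonempty with no loops or
isolated vertices.

\begin{dfn}\label{ball}
Let $v$ be a vertex of $G$, and write $d(x)$ for the distance of $x$ from $v$. The \emph{ball}
$B_{r/2}(v)$ consists of the vertices $x$ with $2d(x)\le r$ and the edges $xy$ with
$d(x)+d(y)+1\le r$. For $r=\infty$ it is the component containing $v$.\footnote{This is the ball
of \cite{Carmesin}: for even $r$ the edges between two vertices at distance exactly $r/2$ are left
out, and for odd $r$ the ball is an induced subgraph.} A \emph{bundle at $v$} is the set of all
edges from $v$ to one component of $B_{r/2}(v)-v$.
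\end{dfn}

The bundles at $v$ partition the edges at $v$. We treat bundles at different vertices as different,
so each edge lies in exactly two bundles. If $G$ is $r$-locally 2-connected, there is just one
bundle at each vertex.

\begin{lem}\label{bundle}
Every bundle is a cycle of $H$.
\end{lem}

\begin{proof}
Let $B=B_{r/2}(v)$. Every short cycle through $v$ lies in $B$. Conversely, every cycle of $B$ is a
sum of short cycles: for a breadth-first spanning tree of $B$ rooted at $v$, the fundamental cycle
of an edge $xy$ has length at most $d(x)+d(y)+1\le r$.

Hence a set of edges at $v$ is orthogonal to $S$ if and only if it is orthogonal to the cycle space
of $B$. In other words, it is in the cycle space of $H$ if and only if it is a cut of $B$. A bundle
at $v$ is a cut of $B$ with both sides connected, and thus a minimal nonempty cut of $B$. So it is
a minimal nonempty member of the cycle space of $H$.
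\end{proof}

\begin{lem}\label{to_embedding}
The graph $G$ has an $r$-locally planar embedding in a pseudo-surface whose only singular points
are the vertices with more than one bundle.
\end{lem}

\begin{proof}
For each bundle take a polygon whose boundary is a copy of the corresponding cycle of $H$; it may
have just one or two sides. \emph{Colour} each corner with the vertex of $H$ of which it is a copy.
Each edge now has exactly two copies among the sides. Glue them to each other by the identity map,
and make no further identifications. As always when the sides of finitely many polygons are glued
in pairs, the corners fit together cyclically into discs, and the result is a compact 2-manifold
$\Lambda$ without boundary.

In each polygon draw a spoke from the centre to the midpoint of each side. The two spokes ending on
the copies of an edge $e$ form an arc, which is our drawing of $e$. The spokes divide each polygon
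into sectors containing one corner each, and we give each sector the colour of its corner. Only
sectors of the same colour are glued together, so every face of the drawing has a single colour.
The colours on the two sides of the arc $e$ are the ends of $e$ in $H$. Therefore, for every
$U\subseteq V(H)$,
\[
\delta_H(U)\text{ is the sum of the boundaries of the faces with a colour in }U.
\]
By \eqref{star}, every short cycle of $G$ is thus a sum of face boundaries.

If $\Lambda$ is disconnected, choose one face in each component and connect the chosen faces by
tubes. This does not change the space generated by the face boundaries, because the boundary of a
chosen face is the sum of the other face boundaries of its component. Finally, for each vertex $v$
with several bundles, identify the centres of their polygons. This changes no face boundary, and
turns the drawing into an embedding of $G$.
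\end{proof}

\begin{rem}
The sheets at a singular vertex $v$ correspond to the components of $B_{r/2}(v)-v$. So this
embedding is also \emph{$r$-nice} in the sense of \cite{Carmesin}.
\end{rem}

\section{The duality theorems}

It remains to put the two directions together.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{pseudo}]
If $G$ has an $r$-locally planar embedding in a surface or pseudo-surface, then \eqref{star} holds
by Lemma~\ref{to_dual}.

Conversely, let the $r$-local matroid be co-graphic. Deleting loops and isolated vertices preserves
this property, and also local 2-connectedness. They can be put back into any $r$-locally planar
embedding, with each loop bounding a small disc. So assume there are none. If $G$ is now empty or
$r\le1$, there is no short cycle, and any embedding in a surface will do. Otherwise
Lemma~\ref{to_embedding} gives an $r$-locally planar embedding in a pseudo-surface. If $G$ is
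$r$-locally 2-connected, then each vertex has only one bundle, so this is a surface.
\end{proof}

This completes the proof of the main result. The same method gives Carmesin's orientable variant,
as we now show.

Direct the edges of $G$, and let $S'\subseteq\Fbb_3^{E(G)}$ be generated by the signed vectors of
the short cycles. The minimal nonempty supports of vectors in $S'$ are the circuits of the
\emph{$r$-local matroid over $\Fbb_3$}. For an $\Fbb_3$-valued function $\varphi$ on the vertices
of a directed graph, let $\delta\varphi$ take the value $\varphi(x)-\varphi(y)$ on an edge from $x$
to $y$. These vectors form the \emph{signed cut space}, and the vectors orthogonal to it are the
\emph{flows}. We use one further result, due to Brylawski and Lucas \cite{BL}: two subspaces of
$\Fbb_3^E$ with the same minimal nonempty supports differ only by changing the signs of some
coordinates.

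\begin{thm}[Carmesin]\label{oriented}
Theorems~\ref{main} and~\ref{pseudo} remain true for orientable surfaces and pseudo-surfaces, if
the $r$-local matroid is taken over $\Fbb_3$.
\end{thm}

\begin{proof}
Given an oriented $r$-locally planar embedding, direct each edge of $D$ from the face on its left
to the face on its right. For a set $X$ of faces with indicator function $1_X$, the vector
$\delta 1_X$ is a flow in $G$ with support $\delta_D(X)$. So it is a linear combination of signed
cycles within $\delta_D(X)$; and if $\delta_D(X)$ is a cycle, it is a signed vector of that
cycle.\footnote{Conversely, let $\delta\varphi$ be a signed vector of a cycle $C$ of $G$. Then
$\delta_D(X)$ is nonempty for some level set $X$ of $\varphi$. It is a subset of $C$ with even
degrees, and so equals $C$. Thus for oriented embeddings local planarity means the same over
$\Fbb_2$ and over $\Fbb_3$.} Hence $S'=\delta\Acal$, where $\Acal$ is now the span over $\Fbb_3$ of
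the functions $1_X$ with $X$ small.

As $1_X1_Y=1_{X\cap Y}=1_X+1_Y-1_{X\cup Y}$, the proof of Lemma~\ref{small} shows that $\Acal$ is
closed under products. It also contains the constants. So it consists of all functions that are
constant on each cell of the Venn diagram of the small sets. Thus $S'$ is the signed cut space of a
quotient of $D$, and the matroid is co-graphic.

For the converse, the degenerate cases are handled as before. By \cite{BL}, we can direct a graph
$H$ representing the dual matroid so that $S'$ is its signed cut space. Over $\Fbb_3$, the proof of
Lemma~\ref{bundle} shows that a vector supported on the edges at $v$ is a flow in $H$ if and only
if it is in the signed cut space of $B_{r/2}(v)$. So each bundle at $v$ is a cycle of $H$, and we
get a flow around this cycle by putting $+1$ on its edges that leave $v$ in $G$ and $-1$ on those
that enter $v$.

Carry out the construction of Lemma~\ref{to_embedding}, orienting each polygon by this flow. The
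two copies of each edge are traversed in opposite directions, so $\Lambda$ is orientable; attach
any tubes so as to keep it so. Each short cycle is a minimal support in $S'$, hence a bond of $H$,
and hence a sum of face boundaries.
\end{proof}

\section{Concluding remarks}

The proof describes the abstract dual explicitly. Two faces are identified in Lemma~\ref{to_dual}
exactly when no small set separates them. By Menger's theorem, this means that the dual graph
contains more than $r$ edge-disjoint paths between them. So for finite $r$ the vertices of the
abstract dual are the $(r+1)$-edge-connected components of the geometric dual.

Section~\ref{sec:cuts} applies unchanged if the edges have non-negative lengths, and cycles and
cuts are measured by their total length. Thus the cycles of length at most $r$ generate a
co-graphic matroid whenever they are all sums of face boundaries, whatever lengths are chosen.

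\end{document}
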